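\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ch}{ch}

\title{The arithmetic of local central limit theorems for subgraph counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gilmer and Kopparty conjectured that the number of copies of a connected graph $H$ in $G(n,p)$ obeys a local central limit theorem whenever it is asymptotically normal. This is known for constant $p$, and for cliques when $p\le 1/2$. We show that the conjecture is false and that no condition on the order of magnitude of $p$ can replace it, because the answer is arithmetic.

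We construct a connected graph for which, at $p=(cn^{-100})^{1/201}$, the local central limit theorem holds if and only if $c$ is irrational. For a graph on twelve vertices we find the exact criterion throughout a polynomial range of $p$: the number $np^2$ must not be too close to a rational with bounded denominator. For other graphs the answer is decided by the irrationality exponent of $c$. Finally, we give graphs for which the local central limit theorem at $p=n^{-\alpha}$ is equivalent to an asymptotic formula for a divisor function in short intervals. For these graphs it would imply that every interval $[x,x+x^{\eps}]$ with $x$ large contains an $x^{\eps}$-smooth number, which is not known even under the Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Fix a graph $H$ and write $X_H$ for the number of its copies in the binomial random graph $G(n,p)$. Copies of $H$ appear when $p$ passes $n^{-1/m(H)}$, where $m(H)$ is the largest value of $e(F)/v(F)$ over non-empty subgraphs $F$ of $H$ \cite{ER,Bol}. Ruci\'nski \cite{Ruc} proved that $X_H$ is asymptotically normal precisely when $p\gg n^{-1/m(H)}$ and $n^2(1-p)\gg1$, and Barbour, Karo\'nski and Ruci\'nski \cite{BKR} gave a rate of convergence. These results describe the probabilities of long intervals. Our subject is the probability of a single value.

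Let $\psi_s(x)=(2\pi s^2)^{-1/2}e^{-x^2/2s^2}$. An integer-valued random variable $X=X(n)$ with mean $\mu$ and variance $\sigma^2\to\infty$ satisfies the \emph{local central limit theorem} (LCLT) if
\[
\sup_{x\in\Z}\ \sigma\,\big|\P(X=x)-\psi_\sigma(x-\mu)\big|\to0 .
\]
It satisfies the \emph{$\ell_1$-LCLT} if $\sum_{x\in\Z}|\P(X=x)-\psi_\sigma(x-\mu)|\to0$. The first property implies the second.\footnote{The supremum is sometimes taken over the support of $X$. This makes no difference here. In all our examples $\sigma\ll\mu=O(n^{1/10})$, and disjoint copies of $H$ show that the support contains every integer in $[0,n/v(H)]$.}

Gilmer and Kopparty \cite{GK} proved the LCLT for triangles at constant $p$, and conjectured that for connected $H$ it holds in all of Ruci\'nski's range. Subsequent work has supported the conjecture. At constant $p$ it was proved for cliques by Berkowitz \cite{Ber} and for all connected graphs by Sah and Sawhney \cite{SS}; see also \cite{SSZ}. In the sparse regime, R\"ollin and Ross \cite{RR} treated triangles for $p=O(n^{-1/2})$, and Ara\'ujo and Mattos \cite{AM} covered the remaining range up to $1/2$. Recently Cohen Antonir, Hoshen and Zhukovskii \cite{CHZ} proved the conjecture for all cliques when $p\le1/2$.

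Even if the conjecture needed amending, one would expect the true range to be described, like Ruci\'nski's, by the order of magnitude of $p$. Our first theorem shows that this is not so, even arbitrarily close to the dense regime.

\begin{theorem}\label{thm:irr}
For every $\eps>0$ there are a connected graph $H$ and positive integers $s,t$ with $s/t<\eps$ such that the following holds. Let $c>0$ be a constant and let $p=(cn^{-s})^{1/t}$. Then $p\gg n^{-1/m(H)}$, and the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X_H$ satisfies the LCLT;
\item $X_H$ satisfies the $\ell_1$-LCLT;
\item $c$ is irrational.
\end{enumerate}
\end{theorem}

The smallest instance of our construction has $210$ vertices and $(s,t)=(100,201)$. The phenomenon also occurs for much smaller graphs, and on whole intervals of exponents. Let $H_*$ consist of disjoint copies of $K_5$ and the octahedron $K_{2,2,2}$, together with one more vertex that has a single neighbour in each. It has $12$ vertices and $m(H_*)=2$. We write $\|x\|$ for the distance from $x$ to $\Z$.

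\begin{theorem}\label{thm:small}
Suppose that $d=np^2\to\infty$ and $d\le n^{1/250}$. Then $X_{H_*}$ satisfies the $\ell_1$-LCLT. It satisfies the LCLT if and only if
\[
d^{3/2}\,\|qd\|\to\infty\qquad\text{for every positive integer }q .
\]
\end{theorem}

Thus the LCLT fails when $np^2$ is an integer, and holds when $np^2$ is an integer plus $\sqrt2$. At any point of this range, either answer can be obtained by multiplying $p$ by $1+o(1)$. Even for the standard choice $p=n^{-\alpha}$, the answer depends on $n$.

\begin{corollary}\label{cor}
Let $1/2-1/500\le\alpha<1/2$ and $p=n^{-\alpha}$. Then $X_{H_*}$ does not satisfy the LCLT, but it does so as $n\to\infty$ along a set of integers of density one.
\end{corollary}

Finer Diophantine properties matter as well. The \emph{irrationality exponent} of an irrational number $c$ is the supremum of all $\tau$ for which $|c-r/q|<q^{-\tau}$ has infinitely many solutions $r/q$. It governs even the anti-concentration bound $\P(X_H=x)=O(1/\sigma)$, which is the most basic consequence of the LCLT.

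\begin{theorem}\label{thm:exp}
For every rational $\tau>4$ there are a connected graph $H$ and positive integers $s,t$ such that, for every constant $c>0$, the probability $p=(cn^{-s})^{1/t}$ satisfies $p\gg n^{-1/m(H)}$ and the following hold.
\begin{enumerate}[\rm(a)]
\item If $c$ is irrational with irrationality exponent less than $\tau$, then $X_H$ satisfies the LCLT.
\item If $c$ is rational or has irrationality exponent greater than $\tau$, then there is $\delta>0$ such that $\max_x\P(X_H=x)\ge n^{\delta}/\sigma$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

By the theorems of Roth and Jarn\'ik (see \cite{Bug}), the LCLT for this graph holds for every algebraic irrational $c$, and the set of $c$ for which it fails has Hausdorff dimension $2/\tau$.

One might still hope to determine the exponents $\alpha$ at which the LCLT holds for a typical constant in front of $n^{-\alpha}$. Our last theorem shows that this problem contains open questions of analytic number theory. For positive reals $A_1,\dots,A_k,B_1,\dots,B_k$ and $h$, put
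\begin{equation}\label{eq:S}
\begin{gathered}
M=A_1\cdots A_k,\qquad W=M\Big(\sum_{i=1}^k B_i^2/A_i^2\Big)^{1/2},\\
S(x)=\sum_{a_1,\dots,a_k\ge1}\psi_h(a_1\cdots a_k-x)\prod_{i=1}^k\psi_{B_i}(a_i-A_i).
\end{gathered}
\end{equation}
The sum $S(x)$ is a weighted count of factorisations, into $k$ factors of prescribed sizes, of the integers within about $h$ of $x$. When $B_i/A_i\to0$ and $h=o(W)$, replacing it by an integral suggests that
\begin{equation}\label{eq:div}
S(x)=\psi_W(x-M)+o(1/W)\qquad\text{uniformly in }x\in\mathbb R .
\end{equation}

\begin{theorem}\label{thm:div}
Let $k\ge2$, $0<\theta<1/2$ and $\delta>0$. There are a connected graph $H$ and a positive rational $\alpha<1/m(H)$ with the following property. For $p=n^{-\alpha}$ there are explicit polynomials $A_i$, $B_i^2$, $h^2$ in $np^2$ such that $M\to\infty$,
\begin{equation}\label{eq:sizes}
M^{1/k-\delta}\le A_i\le M^{1/k+\delta},\qquad M^{-\delta}\le B_i/A_i=o(1),\qquad M^{\theta-\delta}\le h\le M^{\theta+\delta}
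\end{equation}
for large $n$, and the following hold.
\begin{enumerate}[\rm(a)]
\item $X_H$ satisfies the LCLT if and only if \eqref{eq:div} holds.
\item If $X_H$ satisfies the LCLT, then for every large $x$ the interval $[x-x^{\theta+2\delta},x+x^{\theta+2\delta}]$ contains an integer with no prime factor greater than $x^{1/k+2\delta}$.
\item If $k=2$, $\theta>1/3$ and $\delta$ is small enough in terms of $\theta$, then $X_H$ satisfies the LCLT.
\end{enumerate}
\end{theorem}

For $k=2$, formula \eqref{eq:div} is a short-interval form of Dirichlet's divisor problem, and the exponent $1/3$ in (c) is Voronoi's. For large $k$ and small $\delta$, the conclusion of (b) is beyond what is known. Integers free of prime factors above $x^\eps$ are known to exist in all intervals $[x,x+C_\eps\sqrt x\,]$. This was proved by Soundararajan \cite{Sou} under the Riemann hypothesis and by Matom\"aki and Radziwi\l\l\ \cite{MR} unconditionally, but already $[x,x+\sqrt x\,]$ is an open case (see \cite{HX}). The constant in front of $n^{-\alpha}$ plays no role in the proof of (a) and (b).

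We expect \eqref{eq:div} to hold whenever $\delta$ is small enough in terms of $k$ and $\theta$, but we do not prove this. In particular, we do not characterise all pairs $(H,p)$ for which the LCLT holds. Theorem~\ref{thm:div} shows that any such characterisation must decide \eqref{eq:div}.

Failures of the LCLT were previously found for disconnected graphs \cite{SS}, and for arithmetic progressions in dense random sets by Berkowitz, Sah and Sawhney \cite{BSS}. Our graphs are assembled from successive strictly balanced extensions. This idea, and the nested Poisson laws that it produces at the threshold, go back to Bollob\'as and Wierman \cite{BW}; see also \cite[Chapter~3]{JLR}. We need a version that remains accurate a polynomial factor above the threshold, with an error much smaller than the probability of a single value. We obtain it from the Stein--Chen method in its coupling form \cite{BHJ}. The resulting lattice point problem is treated with classical tools.

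Section~\ref{sec:main} states the technical results, deduces the theorems above and outlines the argument. Section~\ref{sec:tools} collects tools, and Sections~\ref{sec:stein}--\ref{sec:hyp} prove the technical results.

\section{Proof of main results and overview}\label{sec:main}

All asymptotics are as $n\to\infty$, and all proofs remain valid along any infinite set of values of $n$. We write $f\asymp g$ for $f=\Theta(g)$. If $\Lambda$ is random, then $\Poi(\Lambda)$ denotes a variable that, given $\Lambda$, is Poisson with mean $\Lambda$.

We begin with the graphs. Suppose that the vertex set of a connected graph $H$ is partitioned into \emph{levels} $V_1,\dots,V_r$. Suppose also that $[r]$ carries a tree rooted at $r$, in which children have smaller labels than their parents. Let $\ch(j)$ be the set of children of $j$. Let $H_j$ be the subgraph induced by $V_j$ and the levels of all descendants of $j$, and let $E_j$ be the set of edges of $H_j$ that meet $V_j$. For a positive integer $D$, we call $H$ a \emph{$D$-tower} if the following hold.
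\begin{enumerate}
\item[(T1)] The sets $E_j$ are non-empty and partition $E(H)$. For every $i\in\ch(j)$, some edge of $E_j$ meets $V_i$.
\item[(T2)] The graphs $H_j$ at the leaves $j$ are pairwise non-isomorphic.
\item[(T3)] For every non-empty proper subset $Q$ of $V_j$, fewer than $D|Q|$ edges of $E_j$ avoid $V_j\setminus Q$.
\end{enumerate}
By (T1), $H_j-V_j$ is the disjoint union of the graphs $H_i$ with $i\in\ch(j)$. Put
\[
\rho_j=n^{|V_j|}p^{|E_j|},\qquad R_j=\frac{\rho_j}{\aut(H_j)}\prod_{i\in\ch(j)}\aut(H_i).
\]
Define random variables $Z_1,\dots,Z_r$ successively: given the earlier ones, $Z_j$ is Poisson with mean $R_j\prod_{i\in\ch(j)}Z_i$. The variables at the children of a node are independent, since they depend on disjoint subtrees.

\begin{theorem}\label{thm:tower}
Let $H$ be a $D$-tower. Suppose that $p\to0$, $np^D\ge1$, $\rho_j=\Omega(1)$ for all $j$, and $\rho_1\cdots\rho_r=O(p^{-1/10})$. Then
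\[
d_{TV}(X_H,Z_r)=O(p^{4/5}),\qquad |\E X_H-\E Z_r|+|\Var X_H-\Var Z_r|=O(p^{1/5}),
\]
and $\Var X_H=O(p^{-1/5})$. If $\rho_j\to\infty$ at every leaf, then $p\gg n^{-1/m(H)}$.
\end{theorem}

In particular, $\sigma\cdot d_{TV}(X_H,Z_r)\to0$. Hence, when $\sigma\to\infty$, the LCLT, the $\ell_1$-LCLT and the anti-concentration statements above hold for $X_H$ exactly when they hold for $Z_r$.

Now let $D\ge2$ and $d=np^D$. For $s\ge2D+1$, let $C_s^D$ be the graph on $\Z/s\Z$ in which vertices at cyclic distance at most $D$ are adjacent. It has $Ds$ edges. We use five kinds of level, each of which satisfies (T3) by Lemma~\ref{lem:levels}.
\begin{itemize}
\item A \emph{core} of order $s$ is a leaf spanning $C_s^D$. It has $\rho=d^s$.
\item A \emph{heavy core} of order $s\ge 2D+2$ is a leaf spanning $C_s^D$ and one more edge. It has $\rho=d^sp$.
\item A \emph{link} is a single vertex with $D$ neighbours in the levels of its descendants, at least one in the level of each child. It has $\rho=d$.
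\item A \emph{hub} of order $s\ge4k$ has $k$ children. It is obtained from $C_s^D$ by deleting the edge $\{4i,4i+1\}$ and joining $4i$ to one vertex in the level of the $i$th child, for each $i\in[k]$. It has $\rho=d^s$.
\item A \emph{heavy hub} of order $s$ has two children. It is obtained from $C_s^D$ by deleting $\{0,1\}$, joining $0$ to one vertex in the level of the first child, and joining $1$ to one vertex in the level of the second. It has $\rho=d^sp$.
\end{itemize}

The remaining technical results concern only the variables $Z_j$, and in them $d$ is any parameter tending to infinity. A quantity is \emph{negligible} if it is $O(d^{-C})$ for every fixed $C$. For non-negative functions we write $f\approx g$ if, uniformly, $f=(1+o(1))g$ up to a negligible additive error. The letter $\gamma$ denotes a positive constant, which may decrease from line to line. A non-negative integer-valued variable $Z$ with mean $A$ and standard deviation $B$ is \emph{regular} if
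\[
d^\gamma\le A\le d^{1/\gamma},\qquad \sqrt A\le B\le Ad^{-\gamma},\qquad \P(Z=z)\approx\psi_B(z-A)\quad(z\in\Z).
\]
A Poisson variable whose mean has the order of a positive power of $d$ is regular, by Lemma~\ref{lem:poisson}.

\begin{theorem}\label{thm:product}
Let $Z_1,\dots,Z_k$ be independent regular variables with means $A_i$ and standard deviations $B_i$. Let $Y=\Poi(RZ_1\cdots Z_k)$, where $\Omega(1)\le R\le d^{O(1)}$. Define $M,W,S$ by \eqref{eq:S} with $h=\sqrt{M/R}$.
\begin{enumerate}[\rm(a)]
\item If $k=1$ and $R\le A_1d^{-\gamma}$, then $Y$ is regular, with mean $RA_1$ and variance $R^2B_1^2+RA_1$.
\item If $k\ge2$, then $h=o(W)$, $\E Y=RM$, $\Var Y=(1+o(1))R^2W^2$ and
\[
R\cdot\P(Y=\lfloor Rx\rfloor)\approx S(x)\qquad(x\in\mathbb R).
\]
The LCLT for $Y$ is equivalent to \eqref{eq:div}. The $\ell_1$-LCLT for $Y$ holds if and only if
\[
\int_{|x-M|\le CW}|S(x)-\psi_W(x-M)|\,dx\to0\qquad\text{for every fixed }C.
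\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
Let $Z_1=\Poi(\lambda)$ and $Z_2=\Poi(\kappa\lambda)$ be independent, where $\lambda\asymp d^\nu$ for a constant $\nu>0$. Let $Y=\Poi(RZ_1Z_2)$.
\begin{enumerate}[\rm(a)]
\item Suppose that $R\asymp\kappa$, and that either $\kappa$ is a positive constant, or $\kappa\to\infty$ and $\kappa\le\lambda^{1/3}$. Then $Y$ satisfies the LCLT if and only if
\begin{equation}\label{eq:nonres}
\sqrt\lambda\,\|q\kappa\|/\kappa\to\infty\qquad\text{for every positive integer }q .
\end{equation}
The $\ell_1$-LCLT holds if $\kappa\to\infty$, and fails if $\kappa$ is a rational constant.
\item Suppose that $\kappa$ is a positive constant, that $R\asymp d^m$ with $0<2m<\nu$, and that $d(n+1)/d(n)\to1$. Put $\tau=2\nu/m$. If $\kappa$ is irrational with irrationality exponent less than $\tau$, then $Y$ satisfies the LCLT. If $\kappa$ is rational or has irrationality exponent greater than $\tau$, then $\sqrt{\Var Y}\max_y\P(Y=y)\ge d^\gamma$ for infinitely many $n$.
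\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:voronoi}
In the setting of Theorem~\ref{thm:product}, let $k=2$ and $\eps_i=B_i/A_i$, and suppose that
\begin{equation}\label{eq:eps}
\eps_2=O(\eps_1)\qquad\text{and}\qquad \eps_1^2=O(d^{-\gamma}\eps_2).
\end{equation}
If \eqref{eq:sizes} holds with $1/3<\theta<1/2$ and $\delta$ small enough in terms of $\theta$, then \eqref{eq:div} holds.
\end{theorem}

The main results now follow by choosing parameters.

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Choose $D\ge2$ with $1/D<\eps$. Put $\nu=2D+1$, $s=20\nu$ and $t=Ds+1$. The definition of $p$ says that $d^sp=c$, and $d\asymp n^{1/t}$.

Let $H$ be the $D$-tower whose leaves are a core of order $\nu$ and a heavy core of order $\nu+s$, and whose root is a heavy hub of order $s$. Then $\rho_1=d^\nu$, $\rho_2=cd^\nu$ and $\rho_3=c$. Their product is $c^2d^{2\nu}=O(p^{-1/10})$, so Theorem~\ref{thm:tower} applies.

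The variable $Z_3$ is as in Theorem~\ref{thm:two}(a), with constant $R$ and with
\[
\kappa=c\cdot\aut(H_1)/\aut(H_2).
\]
If $c$ is irrational, then $\|q\kappa\|$ is a positive constant for every $q$, so the LCLT holds. If $c$ is rational, then the $\ell_1$-LCLT fails. Since (i) implies (ii), this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small} and Corollary~\ref{cor}]
We have $K_5=C_5^2$ and $K_{2,2,2}=C_6^2$. So $H_*$ is a $2$-tower with two cores and a link, and $\rho_1\rho_2\rho_3=d^{12}\le p^{-1/10}$. By Theorem~\ref{thm:tower} we may apply Theorem~\ref{thm:two}(a) with
\[
\lambda=d^5/120,\qquad \kappa=5d/2,\qquad R=30d .
\]
This gives the $\ell_1$-LCLT, and shows that the LCLT is equivalent to $d^{3/2}\|5qd/2\|\to\infty$ for all $q$. This is the stated condition, because $\|5qd\|\le2\|5qd/2\|$ and $\|5(2q)d/2\|\le5\|qd\|$.

For the corollary we have $d=n^{1-2\alpha}$, so consecutive values of $d$ differ by $O(d/n)$. Hence $\|d\|=O(d/n)$ for infinitely many $n$, and the LCLT fails. On the other hand, $qd$ is equidistributed modulo one for each $q$, so the set $\{n:\|qd\|\le1/d\}$ has density zero. A single set of density zero contains all but finitely many elements of each of these sets, and the LCLT holds along its complement.
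\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Write $\tau=2\nu/m$ with integers $\nu$ and $m\ge8$. Put $D=2$, $s=10(2\nu+m)$ and $t=2s+1$, so that again $d^sp=c$. Let $H$ have as leaves a core of order $\nu$ and a heavy core of order $\nu+s$, and as root a hub of order $m$. Then $\rho_1\rho_2\rho_3=cd^{2\nu+m}=O(p^{-1/10})$.

Here $R\asymp d^m$, and $\kappa$ is a fixed rational multiple of $c$. Multiplication by a non-zero rational preserves the irrationality exponent, and $d\asymp n^{1/t}$. The result follows from Theorems~\ref{thm:tower} and~\ref{thm:two}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $D=2$ and let $u$ be a large integer. For $i\in[k]$, form a \emph{branch} consisting of a core of order $i+4$ followed by a chain of $u$ links. Put
\[
N=\sum_{i=1}^k(i+4+u),\qquad s=\lfloor(1-2\theta)N\rfloor,
\]
and join the $k$ branches by a hub of order $s$. Choose a rational $\alpha<1/2$ with $(1-2\alpha)(N+s)\le\alpha/10$. Then $d=n^{1-2\alpha}$, and the product of all the $\rho_j$ is $d^{N+s}\le p^{-1/10}$. So Theorem~\ref{thm:tower} applies.

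Let $A_i$ and $B_i$ be the mean and standard deviation of the variable at the top of the $i$th branch. By $u$ applications of Theorem~\ref{thm:product}(a), this variable is regular, $A_i$ and $B_i^2$ are polynomials in $d$, and
\[
A_i\asymp d^{\,i+4+u},\qquad B_i/A_i\asymp d^{-(i+4)/2}.
\]
Moreover, $M$ and $h^2=M/R_r$ are constant multiples of $d^N$ and $d^{N-s}$. Thus \eqref{eq:sizes} holds if $u$ is large. Part (a) now follows from Theorem~\ref{thm:product}(b). For $k=2$ we have $\eps_1\asymp d^{-5/2}$ and $\eps_2\asymp d^{-3}$, so part (c) follows from Theorem~\ref{thm:voronoi}.

For (b), note that \eqref{eq:div} gives $S(M)\ge1/(3W)$ for large $n$. The terms of $S(M)$ in which some $a_i>2A_i$, or $|a_1\cdots a_k-M|>h\log d$, have a negligible sum. Hence there are integers $a_i\le2A_i$ whose product is within $h\log d$ of $M$. Finally, $M$ is a constant times a power of $n$ with exponent in $(0,1)$. So every large $x$ is within $1$ of $M(n)$ for some $n$, and (b) follows from \eqref{eq:sizes}.
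\end{proof}

\subsection{Proof overview}
Consider $H_*$. In the range of Theorem~\ref{thm:small}, the copies of $K_5$ and of the octahedron are disjoint, and their numbers $Z_1,Z_2$ are nearly independent Poisson variables. There are $30Z_1Z_2$ ways to choose a vertex in a copy of each, and every such pair has on average $d$ common neighbours. So $X_{H_*}$ behaves like $\Poi(30dZ_1Z_2)$. Any other overlap pattern costs a factor $p$, whereas a typical value has probability $d^{-O(1)}$. This is why the approximation is accurate at single points.

The probability of a value is then a weighted count of lattice points $(a,b)$ near a hyperbola $ab=x$. The relevant arc has slope close to $-\kappa$, where $\kappa=\E Z_2/\E Z_1$. If the slope is far from rationals with small denominators, then the vertical distances from the arc to the lattice are equidistributed, and the LCLT holds. If the slope is rational, then lattice points line up along a tangent. The arc departs from its tangent by only a bounded amount, so an oscillation of constant size survives.

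A heavy core makes $\kappa$ a multiple of $c$. A large hub narrows the strip around the hyperbola, which brings larger denominators into play. Chains of links widen the ranges of $a$ and $b$, which leads to the divisor problem.

\section{Toolbox}\label{sec:tools}

Throughout the rest of the paper, $\ell=\log d$ and $\ee(x)=e^{2\pi ix}$.

\begin{lemma}[{\cite[Lemma~1.1.1]{BHJ}}]\label{lem:stein}
For every $\lambda\ge0$ and every set $A$ of non-negative integers, there is a function $g$ with $|g|\le1$ such that
\[
\lambda g(x+1)-xg(x)=\mathbf 1_A(x)-\P(\Poi(\lambda)\in A)\qquad(x=0,1,2,\dots).
\]
\end{lemma}

\begin{lemma}\label{lem:poisson}
\begin{enumerate}[\rm(a)]
\item If $s\ge d^{-O(1)}$, $s'/s=1+O(d^{-\gamma})$ and $|x-x'|=O(sd^{-\gamma})$, then $\psi_s(x)\approx\psi_{s'}(x')$.
\item If $d^\gamma\le\lambda\le d^{1/\gamma}$, then $\P(\Poi(\lambda)=y)\approx\psi_{\sqrt\lambda}(y-\lambda)$ uniformly in $y\in\Z$ and $\lambda$.
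\item If $Z$ is regular, then $\P(|Z-A|>B\ell)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the ratio is $1+o(1)$ when $|x|\le s\ell$, and otherwise both sides are negligible. In (b), Stirling's formula gives a ratio $1+O(\ell^3/\sqrt\lambda)$ when $|y-\lambda|\le\ell\sqrt\lambda$. Otherwise both sides are negligible, by Chernoff's bound. For (c), sum the pointwise estimate over $z\le d^C$ and use Markov's inequality above $d^C$, where $C$ is arbitrarily large.
\end{proof}

We use two Gaussian identities. The first is obtained by completing the square, and the second is Poisson summation:
\begin{gather}
\psi_s(u)\psi_{s'}(z-\kappa u)=\psi_V(z)\,\psi_{ss'/V}\big(u-\kappa s^2z/V^2\big),\qquad V^2=s'^2+\kappa^2s^2,\label{eq:square}\\
\Theta_s(y):=\sum_{b\in\Z}\psi_s(b-y)=\sum_{j\in\Z}e^{-2\pi^2s^2j^2}\ee(jy).\label{eq:theta}
\end{gather}
In particular, $\Theta_s-1$ is negligible when $s\ge d^\gamma$. We also need van der Corput's second derivative test.

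\begin{lemma}[{\cite[Theorem~5.9]{Tit}}]\label{lem:vdc}
If $f$ is real and twice continuously differentiable, and $|f''|\asymp\Delta$ on an interval $I$ of length at least $1$, then $\sum_{a\in I\cap\Z}\ee(f(a))=O(|I|\Delta^{1/2}+\Delta^{-1/2})$.
\end{lemma}

\begin{lemma}\label{lem:levels}
Cores, heavy cores, links, hubs and heavy hubs satisfy {\rm(T3)}.
\end{lemma}

\begin{proof}
There is nothing to prove for a link. Let $Q$ be a non-empty proper subset of $\Z/s\Z$, and let $\partial$ be the number of edges of $C_s^D$ that leave $Q$. Then $Q$ spans $D|Q|-\partial/2$ edges of $C_s^D$.

Suppose that an edge $\{x,x+1\}$ leaves $Q$. Its triangles with $x-1$ and with $x+2$ each contain another edge leaving $Q$. So at least three edges inside $\{x-1,x,x+1,x+2\}$ leave $Q$. Such an $x$ exists and $\partial$ is even, so $\partial\ge4$. This settles cores. It also settles heavy cores and heavy hubs, where the modification raises the count for $Q$ by at most one.

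For a hub, the count is $D|Q|-\partial/2+z$, where $z$ is the number of $i\in[k]$ with $4i\in Q$ and $4i+1\notin Q$. The sets $\{4i-1,\dots,4i+2\}$ are disjoint, so $z\le\partial/3<\partial/2$.
\end{proof}

\section{The Stein--Chen method}\label{sec:stein}

In this section we prove Theorem~\ref{thm:tower}, and we assume its hypotheses throughout. The \emph{weight} of a graph $F$ is $w(F)=n^{v(F)}p^{e(F)}$. A subgraph of $H$ is \emph{closed} if it contains $H_j$ whenever it meets $V_j$. Two distinct nodes are \emph{incomparable} if neither is a descendant of the other.

\begin{lemma}\label{lem:weights}
\begin{enumerate}[\rm(a)]
\item Every subgraph of $H$ has weight $\Omega(1)$, and $w(H_j)=O(p^{-1/10})$ for all $j$.
\item A subgraph of $H$ that is not closed has weight $\Omega(1/p)$.
\item If $i,j$ are incomparable and a non-empty graph $F$ embeds in both $H_i$ and $H_j$, then $w(F)=\Omega(1/p)$.
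\end{enumerate}
\end{lemma}

\begin{proof}
For $F\subseteq H$ put $Q_j=V(F)\cap V_j$. Then $w(F)$ is the product over $j$ of the factors $n^{|Q_j|}p^{|E(F)\cap E_j|}$. The $j$th factor is $1$ if $Q_j$ is empty. If $Q_j$ is a non-empty proper subset of $V_j$, then by (T3) the factor is at least $(np^D)^{|Q_j|}/p\ge1/p$. If $Q_j=V_j$, then it is at least $\rho_j$, and at least $\rho_j/p$ if $F$ omits an edge of $E_j$. Together with the assumptions on the $\rho_j$, this gives (a).

For (b), let $j$ be the smallest index such that $F$ meets $V_j$ but does not contain $H_j$. Suppose that $F$ contained $V_j$ and $E_j$. By (T1) it would meet the level of every child $i$ of $j$, so it would contain every such $H_i$, and hence $H_j$. Therefore $F$ omits part of $V_j$ or $E_j$, and the $j$th factor is $\Omega(1/p)$.

For (c), regard $F$ as a subgraph of $H_i$. By (b) we may assume that it is closed, so it contains $H_a$ for a leaf $a$ in the subtree of $i$. Thus $H_a$ embeds in $H_j$. By (a) and (b) the image is closed, so it contains $H_b$ for a leaf $b$ in the subtree of $j$. Then $H_b$ embeds in $H_a$. The image is again closed and non-empty, so it equals $H_a$. Since $a\ne b$, this contradicts (T2).
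\end{proof}

It follows that $H_j$ does not embed in $H_i$ when $i<j$. Indeed, either $i$ is a descendant of $j$ and $H_i$ has fewer vertices, or the two nodes are incomparable and (c) would contradict (a).

Write $G=G(n,p)$ and $X_j=X_{H_j}$.

\begin{lemma}\label{lem:plant}
Fix $j$, and put $U=(X_1,\dots,X_{j-1})$ and $\Lambda=R_j\prod_{i\in\ch(j)}X_i$. Uniformly over functions $g$ with $|g|\le1$,
\[
\E\big[X_j\,g(U,X_j)\big]=\E\big[\Lambda\,g(U,X_j+1)\big]+O(p^{4/5}).
\]
\end{lemma}

\begin{proof}
Let $\phi$ range over the injections $V(H_j)\to[n]$. Let $I_\phi$ be the indicator of the event $\phi(H_j-V_j)\subseteq G$, and let $G^\phi=G\cup\phi(E_j)$. Conditioning on $\phi(E_j)\subseteq G$ gives
\begin{equation}\label{eq:plant}
\E\big[X_j\,g(U,X_j)\big]=\frac{p^{|E_j|}}{\aut(H_j)}\sum_\phi\E\big[I_\phi\,g\big(U(G^\phi),X_j(G^\phi)\big)\big].
\end{equation}
When $I_\phi=1$, we have $U(G^\phi)=U(G)$ and $X_j(G^\phi)=X_j(G)+1$ unless one of the following occurs:
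\begin{enumerate}[(i)]
\item $\phi(E_j)\subseteq G$;
\item for some $i\le j$, the graph $G^\phi$ contains a copy $H'\ne\phi(H_j)$ of $H_i$ that uses an edge of $\phi(E_j)$.
\end{enumerate}
Case (i) contributes $O(w(H_j)p^{|E_j|})=O(p^{9/10})$ to \eqref{eq:plant}.

In case (ii), let $F\subseteq H_j$ be the preimage of $H'\cap\phi(H_j)$. It meets $V_j$. It is not all of $H_j$, because $H'\ne\phi(H_j)$ and $H_j$ does not embed in $H_i$ for $i<j$. So $F$ is not closed. There are boundedly many intersection patterns, and by Lemma~\ref{lem:weights} each contributes
\[
O\big(w(H_j)w(H_i)/w(F)\big)=O(p^{4/5}).
\]
We may therefore replace the last factor in \eqref{eq:plant} by $g(U,X_j+1)$, at a cost of $O(p^{4/5})$.

Next,
\[
\sum_\phi I_\phi=(1+O(1/n))\,n^{|V_j|}\Big(\prod_{i\in\ch(j)}\aut(H_i)X_i-N\Big),
\]
where $N$ counts the tuples of embeddings of the graphs $H_i$, $i\in\ch(j)$, into $G$ in which two of the images share a vertex. Build the union of such a tuple one image at a time, starting with two that intersect. Each step multiplies the weight by $w(H_i)/w(F)$, where $F$ is the overlap with the previous images. By Lemma~\ref{lem:weights}, $w(F)$ is always $\Omega(1)$, and it is $\Omega(1/p)$ at the second step. Hence $\rho_j\E N=O(p\,w(H_j))=O(p^{9/10})$.

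Since $1/n\le p$, the factor $1+O(1/n)$ costs $O(p^{9/10})$ as well. What remains is $\E[\Lambda\,g(U,X_j+1)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Fix $j$ and a set $\mathcal A$ of values of $(U,X_j)$. For each value $u$ of $U$, let $g(u,\cdot)$ be the function given by Lemma~\ref{lem:stein} for the mean $\Lambda(u)$ and the set $\{x:(u,x)\in\mathcal A\}$. Lemma~\ref{lem:plant} then shows that the law of $(U,X_j)$ is within $O(p^{4/5})$ in total variation of the law obtained by sampling the last coordinate from $\Poi(\Lambda(U))$. By induction on $j$,
\[
d_{TV}\big((X_1,\dots,X_r),(Z_1,\dots,Z_r)\big)=O(p^{4/5}).
\]

Adding one copy of $H$ to a union of copies multiplies its weight by $O(w(H))$, by Lemma~\ref{lem:weights}(a). So $\E X_H^4=O(w(H)^4)$. Also $\E Z_j^4=O(w(H_j)^4)$ by induction, since $\E\Poi(\lambda)^4=O(1+\lambda^4)$. In particular, $\Var X_H=O(p^{-1/5})$.

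Couple $X_H$ and $Z_r$ so that they differ with probability $O(p^{4/5})$. By the Cauchy--Schwarz inequality,
\[
|\E X_H^i-\E Z_r^i|=O\big(w(H)^ip^{2/5}\big)\qquad(i=1,2).
\]
This gives the estimates for the mean and the variance.

Finally, suppose that $\rho_j\to\infty$ at every leaf. A non-empty subgraph of $H$ either is not closed, or has weight equal to a product of some of the $\rho_j$ that includes a leaf. In both cases its weight tends to infinity. Applied to a densest subgraph, this gives $p\gg n^{-1/m(H)}$.
\end{proof}

\section{From Poisson products to divisor sums}\label{sec:prod}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Put $f(x)=R\cdot\P(Y=\lfloor Rx\rfloor)$. We first show that $f\approx S$ for every $k\ge1$.

If $|a_i-A_i|\le B_i\ell$ for all $i$, then $a_1\cdots a_k=M(1+O(d^{-\gamma}))$. So Lemma~\ref{lem:poisson} gives
\[
R\cdot\P\big(\Poi(Ra_1\cdots a_k)=\lfloor Rx\rfloor\big)\approx R\,\psi_{\sqrt{RM}}(Rx-Ra_1\cdots a_k)=\psi_h(a_1\cdots a_k-x).
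\]
Multiply by $\prod_i\P(Z_i=a_i)\approx\prod_i\psi_{B_i}(a_i-A_i)$ and sum over these $d^{O(1)}$ tuples. All other tuples contribute a negligible amount to $S$, and also to $f$ by Lemma~\ref{lem:poisson}(c). Hence $f\approx S$.

For (a), both $B_1$ and $h$ are at least $d^\gamma$. By \eqref{eq:square} and \eqref{eq:theta}, we have $S(x)\approx\psi_V(x-A_1)$ with $V^2=B_1^2+h^2$. Taking $x=y/R$ gives $\P(Y=y)\approx\psi_{RV}(y-RA_1)$. Since $\E Y=RA_1$ and $\Var Y=R^2B_1^2+RA_1=R^2V^2$, the variable $Y$ is regular.

For (b), we have $\E Y=RM$ and
\[
\Var Y=R^2\Big(h^2+M^2\Big(\prod_{i=1}^k(1+B_i^2/A_i^2)-1\Big)\Big).
\]
As $B_1^2\ge A_1$, we have $h^2/W^2\le A_1/(RM)\to0$. Hence $\Var Y=(1+o(1))R^2W^2$.

The LCLT for $Y$ therefore says that $W\sup_x|f(x)-\psi_W(x-M)|\to0$. Since $f\approx S$, this is equivalent to \eqref{eq:div}. Similarly, the $\ell_1$-LCLT says that $\int|f(x)-\psi_W(x-M)|\,dx\to0$. Both functions are probability densities, so it suffices to check this on each interval $|x-M|\le CW$. On such an interval $\int|f-S|\to0$, which proves the last claim.
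\end{proof}

\section{Lattice points near a hyperbola}\label{sec:hyp}

In this section we prove Theorems~\ref{thm:two} and~\ref{thm:voronoi}. We work in the setting of Theorem~\ref{thm:product} with $k=2$. We write $x=M+\xi W$ and put
\[
\kappa=\frac{A_2}{A_1},\qquad \eta=\frac h{A_1},\qquad L=\frac{A_1B_1B_2}{W},\qquad a_x=A_1+\frac{A_2B_1^2(x-M)}{W^2}.
\]
We assume \eqref{eq:eps} and $\eta=O(1)$. Then $W\asymp M\eps_1$ and $L\asymp A_1\eps_2\ge d^\gamma$. Also $L\le B_1$ and $|a_x-A_1|\le|\xi|B_1$. Define
\[
T(x)=\sum_{a\ge1}\psi_L(a-a_x)\,\Theta_\eta(x/a),\qquad G_j(x)=\sum_{a\ge1}\psi_L(a-a_x)\,\ee(jx/a).
\]
For $|\xi|\le\ell$, identity \eqref{eq:theta} shows that $G_0-1$ is negligible, that $|G_j|\le G_0$, and that
\begin{equation}\label{eq:T}
T(x)=\sum_{j\in\Z}e^{-2\pi^2\eta^2j^2}G_j(x).
\end{equation}
The terms with $|j|>\ell/\eta$ have a negligible sum.

\subsection{The weighted count}

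\begin{lemma}\label{lem:T}
If $|\xi|>\ell$, then $S(x)$ is negligible. If $|\xi|\le\ell$, then $S(x)\approx\psi_W(x-M)T(x)$. Consequently, \eqref{eq:div} holds if and only if
\begin{equation}\label{eq:crit}
\sup_{|\xi|\le\ell}e^{-\xi^2/2}\,|T(x)-1|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $(a,b)$ for $(a_1,a_2)$. If $|a-A_1|\le B_1\ell/4$ and $|b-A_2|\le B_2\ell/4$, then $|ab-M|\le W\ell/2$. When $|\xi|>\ell$, this forces $|ab-x|\ge h\ell$. The first claim follows.

Now let $|\xi|\le\ell$, and put $u=a-A_1$ and $z=(x-M)/A_1$. Up to a negligible error, we may restrict the sum $S(x)$ to $|u|\le B_1\ell$ and $|b-x/a|\le\eta\ell$. In this range,
\[
b-A_2=z-\kappa u+O(A_2\eps_1^2\ell^2+\ell).
\]
By \eqref{eq:eps}, the error term is $O(B_2d^{-\gamma})$. Lemma~\ref{lem:poisson}(a) therefore gives
\[
\psi_{B_2}(b-A_2)\approx\psi_{B_2}(z-\kappa u),\qquad \psi_h(ab-x)\approx A_1^{-1}\psi_\eta(b-x/a).
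\]
Summing over $b$ and restoring the negligible terms, we obtain
\[
S(x)\approx\frac1{A_1}\sum_{a\ge1}\psi_{B_1}(u)\,\psi_{B_2}(z-\kappa u)\,\Theta_\eta(x/a).
\]
By \eqref{eq:square} with $V=W/A_1$, the right-hand side equals $\psi_W(x-M)T(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:voronoi}]
Here $L=M^{1/2+O(\delta)}$ and $J:=1/\eta=M^{1/2-\theta+O(\delta)}$. In particular, $\eta=O(1)$ for small $\delta$.

Let $|\xi|\le\ell$ and $j\ne0$. On the interval $|a-a_x|\le L\ell$, the second derivative of $jx/a$ has order $\Delta=|j|x/A_1^3=|j|M^{-1/2+O(\delta)}$. The weight $\psi_L$ has supremum and total variation $O(1/L)$. By Lemma~\ref{lem:vdc} and partial summation,
\[
|G_j(x)|=O\big(\ell\Delta^{1/2}+L^{-1}\Delta^{-1/2}\big)\le M^{-1/4+O(\delta)}|j|^{1/2}.
\]
Summing over $0<|j|\le J\ell$ in \eqref{eq:T} gives
\[
|T(x)-1|\le M^{-1/4+O(\delta)}J^{3/2}=M^{1/2-3\theta/2+O(\delta)}.
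\]
This tends to zero if $\theta>1/3$ and $\delta$ is small, so \eqref{eq:crit} holds.
\end{proof}

\subsection{Gauss sums}
From now on we are in the setting of Theorem~\ref{thm:two}. Thus $A_1=B_1^2=\lambda$ and $A_2=B_2^2=\kappa\lambda$, where $\Omega(1)\le\kappa\le\lambda^{1/3}$. Condition \eqref{eq:eps} holds, and
\[
W^2=\kappa(1+\kappa)\lambda^3,\qquad L^2=\frac{\lambda}{1+\kappa},\qquad a_x=\lambda+\frac{x-M}{(1+\kappa)\lambda},\qquad \eta^2=\frac\kappa R .
\]
Let $\beta=x/a_x^2$, so that $-\beta$ is the slope of the hyperbola $ab=x$ at $a=a_x$. For $|\xi|\le\ell$, Taylor expansion gives
\begin{equation}\label{eq:beta}
\beta=\kappa+\frac{\kappa(1-\kappa)}{\sqrt{\kappa(1+\kappa)\lambda}}\,\xi+O\Big(\frac{\kappa\xi^2}{\lambda}\Big)=\kappa+O\Big(\frac{\kappa|\xi|}{\sqrt\lambda}\Big).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $|\xi|\le\ell$ and $1\le|j|\le L/\ell^2$, and put $g=4\pi L^2x/a_x^3$. Then $g\asymp1$ and
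\[
|G_j(x)|=\frac1{(1+g^2j^2)^{1/4}}\exp\Big(-\frac{2\pi^2L^2\|j\beta\|^2}{1+g^2j^2}\Big)+O\Big(\frac{|j|\ell^3}{\sqrt\lambda}\Big).
\]
\end{lemma}

\begin{proof}
We have $g=(1+o(1))4\pi\kappa/(1+\kappa)$. For $v=a-a_x$ with $|v|\le L\ell$,
\[
\frac xa=\frac x{a_x}-\beta v+\frac x{a_x^3}v^2+O\Big(\frac{\kappa L^3\ell^3}{\lambda^2}\Big),
\]
and the error term is $O(\ell^3/\sqrt\lambda)$. Drop this term, at a cost of $O(|j|\ell^3/\sqrt\lambda)$ in $G_j$, and extend the sum to all $a\in\Z$. By Poisson summation, the result is a sum over $r\in\Z$ of unimodular multiples of
\[
\int_{\mathbb R}\psi_L(v)\,\ee\Big(\frac{jx}{a_x^3}v^2-(j\beta-r)v\Big)dv=(1-igj)^{-1/2}\exp\Big(-\frac{2\pi^2L^2(j\beta-r)^2}{1-igj}\Big).
\]
An integer $r$ nearest to $j\beta$ gives the stated main term. Every other $r$ has $|j\beta-r|\ge1/2$. Since $L/|j|\ge\ell^2$, those terms have a negligible sum.
\end{proof}

\subsection{The regime $\eta\asymp1$}

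\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
Since $\eta\asymp1$, the function $\Theta_\eta$ is bounded and Lipschitz, uniformly in $n$. In particular $T$ is bounded, so in \eqref{eq:crit} it suffices to consider bounded $\xi$.

Suppose that \eqref{eq:nonres} holds. For fixed $j\ne0$ and bounded $\xi$, \eqref{eq:beta} gives
\[
L\|j\beta\|\ge\frac{\kappa}{\sqrt{1+\kappa}}\Big(\frac{\sqrt\lambda\,\|j\kappa\|}{\kappa}-O(1)\Big)\to\infty .
\]
By Lemma~\ref{lem:gauss}, $G_j(x)\to0$ uniformly for bounded $\xi$. Dominated convergence in \eqref{eq:T} gives \eqref{eq:crit}, and hence the LCLT.

For the negative statements we first prove the following claim.

\emph{If $q\ge1$ is fixed, $x_0=M+O(W)$ and $L\|q\beta(x_0)\|=O(1)$, then}
\begin{equation}\label{eq:osc}
\int_0^1|T(x_0+y\lambda)-1|\,dy=\Omega(1).
\end{equation}

Passing from $x_0$ to $x_0+y\lambda$ moves $a_x$ by at most $1=o(L)$. For $|a-a_x|\le L\ell$, it changes $x/a$ by $y+O(\ell/\sqrt\lambda)$. Therefore, uniformly in $y\in[0,1]$,
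\[
T(x_0+y\lambda)=\sum_{j\in\Z}e^{-2\pi^2\eta^2j^2}G_j(x_0)\,\ee(jy)+o(1).
\]
Taking the $q$th Fourier coefficient in $y$ shows that the integral in \eqref{eq:osc} is at least $e^{-2\pi^2\eta^2q^2}|G_q(x_0)|-o(1)$. This is $\Omega(1)$ by Lemma~\ref{lem:gauss}, which proves the claim.

Suppose that $\kappa$ is constant and \eqref{eq:nonres} fails. This happens exactly when $q\kappa\in\Z$ for some $q$. By \eqref{eq:beta}, the claim applies uniformly to all $x_0\in[M-W,M+W]$. Cover most of this interval by disjoint intervals of length $\lambda=o(W)$. By \eqref{eq:osc} and Lemma~\ref{lem:T},
\[
\int_{|x-M|\le W}|S(x)-\psi_W(x-M)|\,dx=\Omega(1).
\]
So the $\ell_1$-LCLT fails by Theorem~\ref{thm:product}(b), and hence so does the LCLT.

Suppose next that $\kappa\to\infty$ and \eqref{eq:nonres} fails. Then $\|q\kappa\|=O(\kappa/\sqrt\lambda)$ for some $q$, along a subsequence. The coefficient of $\xi$ in \eqref{eq:beta} is $-(1+o(1))\kappa/\sqrt\lambda$. By continuity there is a bounded $\xi$ with $q\beta\in\Z$. Then \eqref{eq:osc} contradicts \eqref{eq:crit}, so the LCLT fails.

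It remains to prove the $\ell_1$-LCLT when $\kappa\to\infty$. Fix $j\ne0$ and $C$. For $|\xi|\le C$, \eqref{eq:beta} shows that $j\beta$ is within $O(\kappa/\lambda)=O(1/L)$ of a linear function of $\xi$ whose slope has order $\kappa/\sqrt\lambda=o(1)$. Hence the set of such $\xi$ with $L\|j\beta\|\le C$ has measure
\[
O\big(\sqrt\lambda/(\kappa L)\big)=O(\kappa^{-1/2})=o(1).
\]
Since $C$ is arbitrary, Lemma~\ref{lem:gauss} shows that $G_j\to0$ in measure on every bounded range of $\xi$. By \eqref{eq:T}, the same holds for $T-1$. As $T$ is bounded, Lemma~\ref{lem:T} and Theorem~\ref{thm:product}(b) give the $\ell_1$-LCLT.
\end{proof}

\subsection{The regime $\eta=d^{-\Omega(1)}$}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
Here $L\asymp\sqrt\lambda\asymp d^{\nu/2}$ and $J:=1/\eta\asymp d^{m/2}$. Since $2m<\nu$, we have $J^2\le Ld^{-\gamma}$.

Suppose first that $\kappa$ is irrational with irrationality exponent less than $\tau$. Choose $\tau'<\tau$ such that $|\kappa-r/q|=\Omega(q^{-\tau'})$ for all fractions $r/q$.

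Let $|\xi|\le\ell$, and apply Lemma~\ref{lem:gauss} to the terms of \eqref{eq:T} with $0<|j|\le J\ell$. The error terms sum to $O(J^2\ell^5/\sqrt\lambda)=o(1)$. The main term for $j$ is negligible unless some fraction with denominator $|j|$ lies within $\ell/L$ of $\beta$. Distinct fractions with denominators at most $J\ell$ differ by at least $(J\ell)^{-2}>2\ell/L$. So all the fractions that arise are equal to a single reduced fraction $r/q$, and the corresponding $j$ are multiples of $q$. If none arises, then $T(x)=1+o(1)$.

Otherwise \eqref{eq:beta} gives $|\kappa-r/q|=O(\ell/\sqrt\lambda)$. Since $\nu/(2\tau')>m/4$, it follows that
\[
q=\Omega\big((\sqrt\lambda/\ell)^{1/\tau'}\big)\ge d^{m/4+\gamma}.
\]
Therefore
\[
|T(x)-1|\le O\Big(\sum_{1\le z\le J\ell/q}(qz)^{-1/2}\Big)+o(1)=O\Big(\frac{\sqrt{J\ell}}{q}\Big)+o(1)=o(1).
\]
This proves \eqref{eq:crit}, and hence the LCLT.

Now suppose that $\kappa$ is rational or has irrationality exponent greater than $\tau$. Then for some $\tau'>\tau$ there are pairs of positive integers $(r,q)$, not necessarily coprime, with $q$ arbitrarily large and $|\kappa-r/q|\le q^{-\tau'}$. Since $d(n+1)/d(n)\to1$, for each such pair we can choose $n$ with $\lambda\asymp q^{2\tau'}$. Then
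\[
|\kappa-r/q|=O(\lambda^{-1/2})\qquad\text{and}\qquad q\asymp d^{\nu/(2\tau')}\le d^{m/4-\gamma}.
\]

Put $u=\lfloor\lambda/q\rfloor$ and $x=qru^2$. For each integer $z$ with $|z|\le\sqrt{h/(qr)}$, consider the point
\[
(a,b)=\big(q(u+z),\,r(u-z)\big).
\]
It satisfies $ab=x-qrz^2\in[x-h,x]$. As $q=O(\sqrt\lambda)$ and $h\le\lambda$, it also satisfies $a=\lambda+O(\sqrt\lambda)$ and $b=\kappa\lambda+O(\sqrt\lambda)$. So each of these $\Omega(\sqrt h/q)$ points contributes $\Omega(1/(h\lambda))$ to $S(x)$. Since $W\asymp\lambda^{3/2}$,
\[
W\,S(x)=\Omega\Big(\frac{\sqrt{\lambda/h}}{q}\Big)=\Omega\Big(\frac{d^{m/4}}{q}\Big)\ge d^\gamma .
\]
By Theorem~\ref{thm:product}(b), $\sqrt{\Var Y}\cdot\P(Y=\lfloor Rx\rfloor)\ge d^\gamma$ for these values of $n$. This completes the proof.
\end{proof}

\end{document}
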